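\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\Sm}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\eq}{\mathfrak e}
\newcommand{\nn}{\mathbf n}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Optimal regularity of isochrons]{Optimal regularity of isochrons for state-dependent delay perturbations of an ordinary differential equation}
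\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the parameterization of a limit cycle and its isochrons for equations with a state-dependent delay. Yang, Gimeno and de la Llave constructed it for perturbations of size $\ep$ of a planar ODE, with $\ep$ small depending on the required number of derivatives. They conjectured that it is only finitely differentiable.

We determine the optimal regularity. In any dimension, and with no smallness assumption, a $C^k$ parameterization exists if and only if the equations for its first $k$ Taylor coefficients are solvable. For small $\ep$ this is so up to order $(1-o(1))\log(1/\ep)/(|\lambda_0|\rho)$, where $\lambda_0$ is the Floquet exponent of the cycle and $\rho$ is a rotation number determined by the delay. The constant is sharp.

We then prove the conjecture for a generic analytic right-hand side and a generic smooth delay: there are $C^k$ parameterizations for every $k$, but none is $C^\infty$. We also give a cubic example in which this happens for every $\ep>0$, and an entire example with constant delay.
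\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Near a hyperbolic attracting limit cycle, an analytic planar ODE can be linearized analytically, and the new coordinates describe the cycle together with its isochrons \cite{Guc75,HL13}. If a small term with a state-dependent delay is added, the problem becomes infinite dimensional, and the evolution is in general only known to be $C^1$ \cite{Wal03}.

Yang, Gimeno and de la Llave \cite{YGL21} showed that the two-parameter family of solutions near the cycle nevertheless persists. Their main theorem (``All Orders'') provides, for integers $N\ge2$ and $L\ge N+2$, a parameterization of this family of class $C^{L-2-N+\mathrm{Lip}}$, provided that the size $\ep$ of the perturbation is below an unspecified threshold depending on $N$ and $L$. In \cite[Section 1.2]{YGL21} they conjecture that their solutions have only finitely many derivatives.

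Their parameterization depends on a cut-off, so it is natural to ask about the best possible one. How many derivatives does it have for a given $\ep$? Can it be $C^\infty$? This paper answers both questions, the second one for generic equations.

\subsection{Overview}
One looks for $W(\theta,s)$ and numbers $\omega>0>\lambda$ such that the functions $W(\theta+\omega t,se^{\lambda t})$ solve the delay equation. The coefficient of $s^j$ in $W$ satisfies a linear equation, in which the delayed term carries the factor $\ep e^{j|\lambda|r}$, where $r$ is the delay. For fixed $\ep$ this factor is not small when $j$ is large. Hence $j\lambda$ may be one of the Floquet exponents created by the delay. We call this a resonance.

We show first that the equations for the coefficients are the only obstruction to finite regularity (Theorem \ref{thm:exact}). The order of the first resonance is at least a constant times $\log(1/\ep)$, and we compute the best constant (Theorem \ref{thm:threshold}).

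Generically there are no resonances at all, so that one and the same equation has $C^k$ parameterizations for every $k$. In finite dimensions this would give a $C^\infty$ one. Here it does not. Each Floquet exponent imposes a condition on a $C^\infty$ parameterization, there are infinitely many exponents, and generically these conditions cannot all be met (Theorems \ref{thm:generic} and \ref{thm:examples}).

\subsection{Some comments on the results}
Correcting a polynomial approximation by a contraction is the usual scheme of the parameterization method \cite{CFL03}. For invertible maps only finitely many resonances are possible, and the resonant analytic case in finite dimensions is treated in \cite{KL26}. For delay equations the multipliers may accumulate at zero. Spectral submanifolds of delay equations have been constructed at equilibria in \cite{BH25} and for periodic equations in \cite{ABH26}. These papers assume a right-hand side that is differentiable on the space of continuous histories, which excludes state-dependent delays. They obtain slow manifolds whose smoothness is limited by a spectral gap. A related way of gaining smoothness beyond the gap, for parabolic equations, is in \cite{KZ21}. The cycle itself is studied in greater generality in \cite{YGL22}, and the isochrons are computed in \cite{GYL21}.

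That accumulating resonances can destroy $C^\infty$ smoothness is an idea of van Strien \cite{vS79} for center manifolds. We use it in Lemma \ref{lem:res}. The proof of Theorem \ref{thm:generic} rests on a different mechanism, which needs no resonances. The role of the circle map $t\mapsto t-r(x(t))$ was recognized in \cite{MPN14} for questions of analyticity and in \cite{MOR17} for Lyapunov spectra. Monotone envelopes of circle maps are a standard tool \cite{ALM00}.

The conjecture cannot hold for every equation, since some have analytic isochrons (Remark \ref{rem:flat}). We prove it generically in the class considered in \cite{YGL21}, where the right-hand side is analytic and the delay is smooth. When the delay is also required to be analytic, we prove it only for the family in Theorem \ref{thm:examples}(b). The generic statement in that smaller class remains open.

\subsection{Organization of the paper}
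Section \ref{sec:form} sets up the equations, and Section \ref{sec:basic} contains the linear theory and the function spaces. The results are stated in Section \ref{sec:main}. Section \ref{sec:overview} explains the ideas of the proofs, which are carried out in Section \ref{sec:proof}.

\section{Formulation of the problem}\label{sec:form}

Let $F:\R^d\times\R^d\to\R^d$ and $r:\R^d\to[0,\infty)$ be smooth, meaning $C^\infty$. We consider
\begin{equation}\label{sdde}
\dot x(t)=F\big(x(t),x(t-r(x(t)))\big)
\end{equation}
near a periodic solution $p(\omega t)$. Here $\omega>0$, and $p$ is defined on $\T=\R/\Z$. The equation shows that $p$ is smooth.

\subsection{The invariance equation}
The functions $W(\theta+\omega t,se^{\lambda t})$ solve \eqref{sdde} exactly when
\begin{equation}\label{inv}
(\omega\partial_\theta+\lambda s\partial_s)W=F\Big(W,\,W\big(\theta-\omega r(W),\,se^{-\lambda r(W)}\big)\Big).
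\end{equation}
Our $W$ is the map denoted by $K\circ W$ in \cite{YGL21}. Replacing $(F,r,\lambda)$ by $(F/\omega,\omega r,\lambda/\omega)$, we can take $\omega=1$. We do so whenever $\omega$ is not displayed. Put
\[
\D=\partial_\theta+\lambda s\partial_s,\qquad \Phi_t(\theta,s)=(\theta+t,se^{\lambda t}),\qquad \F(W)=F(W,W\circ\Phi_{-r(W)}).
\]
Then \eqref{inv} reads $\D W=\F(W)$. The error of an approximate solution $P$ is $\E(P)=\F(P)-\D P$.

\subsection{The equations for the Taylor coefficients}
Let $\tau=r(p)$ and $\eta(t)=t-\tau(t)$, and fix $h>\max\tau$. The linearization of \eqref{sdde} at $p$ is
\begin{equation}\label{lin}
Lu:=u'-Au-B\,u\circ\eta=0,
\end{equation}
where
\[
B=D_2F(p,p\circ\eta),\qquad w=B\,p'\circ\eta,\qquad A=D_1F(p,p\circ\eta)-w\,Dr(p).
\]
For $\mu\in\C$, define $L_\mu:C^1(\T,\C^d)\to C^0(\T,\C^d)$ by
\[
L_\mu v=e^{-\mu t}L(e^{\mu t}v)=v'+\mu v-Av-e^{-\mu\tau}B\,v\circ\eta .
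\]
We call $\mu$ an \emph{exponent}, and $e^\mu$ a \emph{multiplier}, if $L_\mu$ has a kernel. Since $Lp'=0$, every scalar function $c\in C^1(\T)$ satisfies
\begin{equation}\label{tangent}
L_\mu(cp')=(c'+\mu c)\,p'+(c-e^{-\mu\tau}c\circ\eta)\,w .
\end{equation}

Fix a real exponent $\lambda<0$ and a real $W^1\ne0$ with $L_\lambda W^1=0$. A \emph{parameterization} is a $C^1$ map $W:\T\times\R\to\R^d$ that solves \eqref{inv} for small $|s|$ and satisfies $W(\cdot,0)=p$ and $\partial_sW(\cdot,0)=W^1$. It is \emph{$C^k$ at the cycle} if it is $C^k$ in some neighborhood of $\T\times\{0\}$. It is \emph{smooth at the cycle} if this holds for every $k$, the neighborhood being allowed to depend on $k$.

Let $P_k=\sum_{j\le k}W^js^j$, with $W^0=p$. Then $\E(P_k)=O(|s|^{k+1})$ if and only if
\begin{equation}\label{invj}
L_{j\lambda}W^j=R^j,\qquad 2\le j\le k,
\end{equation}
where $R^j$ is the coefficient of $s^j$ in $\E(P_{j-1})$. Solutions of \eqref{invj} are smooth. We define
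\[
k_*=\sup\{k\ge1:\ \text{the system \eqref{invj} has a solution}\}\in\{1,2,\dots,\infty\}.
\]
An order $j\ge2$ is \emph{resonant} if $j\lambda$ is an exponent. If no order is resonant, then $k_*=\infty$. If $n$ is the first resonant order, then $R^n$ is uniquely determined and $k_*\ge n-1$. We call the equation \emph{obstructed} if moreover $R^n\notin\Ran L_{n\lambda}$. In that case $k_*=n-1$.

\begin{remark}
The term of $L_{j\lambda}$ that contains $e^{-j\lambda\tau}$ is missing from the formula in Section 6.2.2 of the arXiv version of \cite{YGL21}. For fixed $j$ and small $\ep$ this is harmless. All the phenomena studied here come from this term.
\end{remark}

\subsection{Perturbations of a planar limit cycle}\label{ssc:pert}
Let $X_0$ be an analytic planar vector field with a limit cycle $p_0(\omega_0t)$ whose nontrivial exponent is $\lambda_0<0$. The equations of \cite{YGL21} are those with
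\begin{equation}\label{pert}
F(x,y)=X(x,\ep y),\qquad X(x,0)=X_0(x).
\end{equation}
Let $\K$ be a closed disc centered at the origin with the cycle in its interior, and let $R>0$. The following persistence statement is known \cite{YGL21,YGL22}; we recall the argument in the form we need.

\begin{lemma}\label{lem:persist}
There is $c_0>0$ with the following property. If $\|F-X_0\|_{C^1(\K\times\K)}<c_0$ and $\|r\|_{C^1(\K)}<R$, then \eqref{sdde} has data $(\omega,p,\lambda,W^1)$ close to those of $X_0$. They are unique in a fixed $C^1$ ball once the phase of $p$ and the scale of $W^1$ are fixed. They depend continuously on $(F,r)$ in the $C^\infty$ topology, and they tend to the data of $X_0$ as $F\to X_0$.
\end{lemma}

\begin{proof}
The map $(\omega,p)\mapsto\omega p'-F(p,p(\cdot-\omega r(p)))$ is $C^1$ from $\R\times C^1$ to $C^0$. Together with its derivative, it is $O(c_0)$-close to the corresponding map for $X_0$. Under the phase condition $\int(p-p_0)\cdot p_0'=0$, the latter has an invertible derivative at $(\omega_0,p_0)$, because the multiplier $1$ is simple. The contraction principle gives $(\omega,p)$. The same argument, applied to $(\lambda,v)\mapsto L_\lambda v$ with a linear normalization of $v$, gives $(\lambda,W^1)$. Higher derivatives are obtained by differentiating the equations.
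\end{proof}

For perturbations of $X_0$ we always use these data.

\section{Some basic definitions and basic results}\label{sec:basic}

\subsection{Floquet exponents}\label{ssc:floquet}
The operator $L_\mu$ is a compact perturbation of $d/d\theta$, so it is Fredholm of index zero. It is holomorphic in $\mu$, and it is norm continuous with respect to uniform changes of $(A,B,\tau)$.

The multipliers are the nonzero spectral points of the monodromy operator of \eqref{lin} on $C([-h,0],\C^d)$. This operator has a compact power \cite[Chapter 8]{HVL93}, so the multipliers can accumulate only at $0$. For fixed $\tau$, Gronwall's inequality shows that it depends continuously and holomorphically on $(A,B)\in L^1$.

Exponents persist under small uniform changes of $(A,B,\tau)$. Otherwise the maximum principle would bound the inverses of the perturbed operators on a small disc around the exponent, and the limit operator would be invertible.

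We use the scarcity theorem of Aupetit \cite[Theorem 3.4.25]{Aup91}.

\begin{lemma}[Aupetit]\label{lem:aupetit}
Let $z\mapsto M_z$ be holomorphic from a domain in $\C$ into a Banach algebra. Either the set of $z$ for which $M_z$ has finite spectrum has capacity zero, or there is $N$ such that the spectrum has at most $N$ points for all $z$, and exactly $N$ points outside a closed discrete set.
\end{lemma}

Real intervals have positive capacity. Hence, if one $M_z$ has at least $n$ spectral points, so does $M_z$ for a dense set of the real $z$ in the domain.

\subsection{Weighted spaces}
Let $S=s\partial_s$. It commutes with $\D$ and with $\Phi_t$. For $a>0$ put
\[
\|H\|_a=\sup_{s\neq0}|s|^{-a}|H(\theta,s)|,\qquad \|H\|_{a,1}=\|H\|_a+\|\D H\|_a .
\]
Let $E_a$ be the space of smooth functions on $\T\times(\R\setminus\{0\})$ with $\|\D^iS^lH\|_a<\infty$ for all $i,l$. We extend them by zero to $s=0$. They satisfy $|\partial_\theta^i\partial_s^lH|\le C_{il}|s|^{a-l}$, so they are locally $C^{k,a-k}$ when $k<a<k+1$. We write
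\[
\LL H=\D H-AH-B\,H\circ\Phi_{-\tau},
\]
and we call $a$ \emph{admissible} if $a\lambda$ is not the real part of an exponent. The numbers that are not admissible form a closed discrete set.

\begin{lemma}\label{lem:green}
Let $a>0$ be admissible.
\begin{enumerate}
\item[(i)] If $H$ is $C^1$ for $s\ne0$ and $\|H\|_a<\infty$, then $\|H\|_{a,1}\le C\|\LL H\|_a$. One constant $C$ serves for all $(\lambda,A,B,\tau)$ uniformly close to the given ones.
\item[(ii)] $\LL$ is a bijection of $E_a$, and its inverse $G_a$ commutes with $S$.
\item[(iii)] If all of $[a,a']$ is admissible, then $G_a=G_{a'}$ on $E_a\cap E_{a'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=a\lambda$. We first invert $L$ on the continuous functions on $\R$ that are $O(e^{\gamma t})$, by means of the Floquet transform \cite{Kuc93}. For compactly supported $f$, put $f_\mu(t)=\sum_{n\in\Z}e^{-\mu(t+n)}f(t+n)$ and
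\[
Gf(t)=\frac1{2\pi\ii}\int_\gamma^{\gamma+2\pi\ii}e^{\mu t}(L_\mu^{-1}f_\mu)(t)\,d\mu .
\]
We have $(Lu)_\mu=L_\mu u_\mu$, and the same integral without $L_\mu^{-1}$ returns $f$. So $LGf=f$ and $GLu=u$ for compactly supported $f$ and $u$. Also, $G$ commutes with integer translations.

The integrand is $2\pi\ii$-periodic in $\mu$ and holomorphic in a strip $|\re\mu-\gamma|\le\kappa$. Moving the contour gives $|Gf(t)|\le Ce^{\gamma t-\kappa|t|}\sup|f|$ for $f$ supported in a fixed interval. By a partition of unity, $G$ extends to a bounded two-sided inverse of $L$ on the weighted space. It does not change as long as $\gamma$ does not cross the real part of an exponent. The operator $e^{-\gamma t}Le^{\gamma t}:C^1_b(\R)\to C^0_b(\R)$ is norm continuous in $(\gamma,A,B,\tau)$, so the bound on its inverse is locally uniform.

On the curve $t\mapsto(t,\sigma e^{\lambda t})$, the operator $\LL$ becomes $L$ and $|s|^a$ becomes $|\sigma|^ae^{\gamma t}$. This proves (i). For $f\in E_a$, define $G_af$ by applying $G$ on each curve. The result is periodic in $\theta$, because $G$ commutes with integer translations. Since $G$ does not depend on $\sigma$ and $S=\sigma\partial_\sigma$, we have $S^lG_af=G_aS^lf$. The derivatives involving $\D$ are then obtained from the equation. This proves (ii) and (iii).
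\end{proof}

\subsection{The nonlinear term}
The derivative of $\F$ is
\[
\F'(W)V=A_WV+B_WV\circ\Phi_{-r(W)},
\]
where $B_W=D_2F$ and $A_W=D_1F-B_W(\D W\circ\Phi_{-r(W)})Dr(W)$. The derivatives of $F$ are evaluated at $(W,W\circ\Phi_{-r(W)})$. In particular $\LL=\D-\F'(p)$, and
\begin{equation}\label{diff}
\begin{split}
(\F'(W)-\F'(p))V={}&(A_W-A)V+(B_W-B)V\circ\Phi_{-r(W)}\\
&-(r(W)-\tau)B\int_0^1(\D V)\circ\Phi_{-\tau-t(r(W)-\tau)}\,dt .
\end{split}
\end{equation}
Put $\langle V\rangle=\max_{0\le t\le h}(|V|+|\D V|)\circ\Phi_{-t}$. If $|W-p|+|\D W-p'|\le C_0|s|$ for $|s|\le\delta$, then \eqref{diff} gives
\begin{equation}\label{small}
|(\F'(W)-\F'(p))V|\le C|s|\langle V\rangle\qquad\text{for }|s|\le\delta_0 .
\end{equation}
The constants $C$ and $\delta_0$ depend on $W$ only through $C_0$ and $\delta$, and they are locally uniform in the equation.

Let $P$ be a polynomial in $s$ with smooth coefficients and $P(\cdot,0)=p$. Then $W=P+H$ solves \eqref{inv} if and only if
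\begin{equation}\label{invh}
\LL H=\E(P)+\NN_P(H),\qquad \NN_P(H)=\int_0^1\big(\F'(P+tH)-\F'(p)\big)H\,dt .
\end{equation}
We have $\NN_P(0)=0$. As long as $|H_i|+|\D H_i|\le C_0|s|$, \eqref{small} gives
\begin{equation}\label{lip}
|\NN_P(H_1)-\NN_P(H_2)|\le C|s|\langle H_1-H_2\rangle .
\end{equation}

Let $\chi_\delta(s)=\chi(s/\delta)$, where $0\le\chi\le1$ is smooth, equals $1$ on $[-\frac12,\frac12]$ and is supported in $[-1,1]$. If $H\in E_a$ with $a\ge1$ and $W=P+tH$, then $A_W-A$, $B_W-B$ and $r(W)-\tau$ are $O(|s|)$ near $s=0$, together with all their $\D$ and $S$ derivatives. So \eqref{diff} also gives
\begin{equation}\label{gain}
H\in E_a\ \Longrightarrow\ \chi_\delta\NN_P(H)\in E_{a+1}.
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Results without smallness assumptions}

\begin{theorem}[Exact regularity]\label{thm:exact}
Let $d$, $F$, $r$, $p$, $\lambda$ and $W^1$ be as in Section \ref{sec:form}.
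\begin{enumerate}
\item[(a)] For $k\ge1$, there is a parameterization that is $C^k$ at the cycle if and only if $k\le k_*$. Every solution of \eqref{invj} consists of the Taylor coefficients of a parameterization that is smooth for $s\neq0$ and locally $C^{k,\alpha}$ for all $\alpha<1$.
\item[(b)] If $k_*=\infty$ and there are only finitely many multipliers, then there is a $C^\infty$ parameterization.
\end{enumerate}
\end{theorem}

Thus, when $k_*$ is finite, the class $C^{k_*,\alpha}$ is attained for all $\alpha<1$, and $C^{k_*+1}$ is not.

\subsection{Results for perturbations of a limit cycle}
In the original time variable, put
\begin{equation}\label{rho}
\eta_*(t)=\min_{t'\ge t}\big(t'-r(p_0(\omega_0t'))\big),\qquad \rho=-\lim_{n\to\infty}\frac{\eta_*^n(0)}{n}.
\end{equation}
The map $\eta_*$ is the lift of a nondecreasing circle map, so the limit exists. The number $\rho$ lies between the minimum and the maximum of $r$ on the cycle. For a constant delay it equals $r$.

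\begin{theorem}[Sharp threshold]\label{thm:threshold}
Let $X$ and $r\ge0$ be smooth, and let $k_*(\ep)$ be the value of $k_*$ for \eqref{pert}. Then
\begin{equation}\label{liminf}
\liminf_{\ep\to0^+}\frac{k_*(\ep)}{\log(1/\ep)}\ge\frac1{|\lambda_0|\rho},
\end{equation}
where the right side is $\infty$ if $\rho=0$.

For every $X_0$, and every $r$ that is positive on its cycle, there is a smooth $X$ with $X(\cdot,0)=X_0$ for which equality holds. If $r$ is analytic, this $X$ can be taken analytic for $x$ near the cycle.
\end{theorem}

Let $\mathcal X$ be a Fr\'echet space of maps $\R^2\times\R^2\to\R^2$ that is continuously included in $C^\infty$ and contains the polynomials as a dense subspace. The main examples are the real entire maps and $C^\infty$ itself. For small $c_0$, let
\[
\U=\{(F,r)\in\mathcal X\times C^\infty(\R^2):\ \|F-X_0\|_{C^1(\K\times\K)}<c_0,\ \|r\|_{C^1(\K)}<R,\ r>0\text{ on }\K\}.
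\]
Only the values of $r$ on $\K$ matter. The set $\U$ is open, hence a Baire space.

\begin{theorem}[Generic finite differentiability]\label{thm:generic}
For all $(F,r)$ in a residual subset of $\U$, the following hold.
\begin{enumerate}
\item[(i)] No order is resonant, and there is a $C^k$ parameterization for every $k$.
\item[(ii)] No parameterization is smooth at the cycle.
\end{enumerate}
\end{theorem}

Part (ii) applies in particular to the solutions constructed in \cite{YGL21}, whatever the cut-off.

\begin{remark}
For fixed $\ep>0$, the map $X\mapsto X(x,\ep y)$ is a linear homeomorphism of the space of entire maps. So Theorem \ref{thm:generic} describes the generic pair $(X,r)$ for each $\ep$, with $X(\cdot,0)$ allowed to vary near $X_0$. By the Kuratowski--Ulam theorem \cite{Oxt80}, a generic pair satisfies (i) and (ii) for a residual set of those $\ep$ for which the equation lies in $\U$.
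\end{remark}

\begin{remark}
Part (ii) is not an effect of requiring linear dynamics in $(\theta,s)$. Suppose that the trajectories of a smooth planar vector field near the cycle, with exponent $\lambda$, solved \eqref{sdde}. Then Theorem \ref{thm:exact}(b), applied to this ODE, would give a $C^\infty$ parameterization for \eqref{sdde}.
\end{remark}

\subsection{Examples}
Identify $\R^2$ with $\C$. For $\Omega>0$ and a real entire function $g$ on $\R^2$, let
\begin{equation}\label{model}
X(z,y)=(1+\ii\Omega-|z|^2)z+\ii z\Big(\im(e^{\ii\Omega}\bar zy)+(1-|z|^2)^2g(z)\Big).
\end{equation}
Let $\mathcal R$ be the set of smooth $r>0$ such that $r-1$ is supported in $\frac12\le|z|\le2$ and vanishes to infinite order on $|z|=1$. For $F(z,y)=X(z,\ep y)$ and $r\in\mathcal R$, the function $e^{\ii\Omega t}$ is a periodic solution, and we take $\lambda=-2$.

\begin{theorem}\label{thm:examples}
\begin{enumerate}
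\item[(a)] Let $\Omega=1$ and $g=0$, so that $X$ is cubic. For all $r$ in a residual subset of $\mathcal R$, statements (i) and (ii) of Theorem \ref{thm:generic} hold for \emph{every} $\ep>0$.
\item[(b)] Let $r\equiv1$. For a residual set of $(\Omega,g)$, statement (i) holds for every $\ep>0$, and (ii) holds for a residual set of $\ep>0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:flat}
For $g=0$ and $r\equiv1$, the function $(1-2s)^{-1/2}e^{2\pi\ii\theta}$ solves \eqref{inv} for all $\ep$. In (a), the formal solution is its Taylor series, which converges. So the jets of the equation along the cycle decide whether a $C^k$ parameterization exists, but they do not decide whether a $C^\infty$ one exists.
\end{remark}

\section{Overview of the proof}\label{sec:overview}

In \cite{YGL21} the remainder is obtained by integrating the ODE part from $t=+\infty$, with the delay treated as a perturbation. We invert the full linearization instead. The small parameter is then the size of the neighborhood in $s$, and $\ep$ plays no role. This gives Theorem \ref{thm:exact}.

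For Theorem \ref{thm:threshold}, observe that each use of the delayed term costs a factor $\ep$ and moves back in time by at most $\rho$ on average. A solution decaying like $e^{j\lambda t}$ can therefore exist only if $\ep e^{j|\lambda|\rho}$ is bounded below. A positive operator shows that this is sharp.

The proof of nonexistence starts from an estimate of Cauchy type: for parameterizations that are smooth at the cycle, a low order bound on a fixed neighborhood controls the Taylor remainders of all orders. We then add to $r$ a bump of height $\sigma^{m+1}$ at distance $\sigma$ from the cycle. It is small in $C^m$ and changes no Taylor coefficient. It excites a Floquet mode with exponent $\mu$, where $\re\mu<(m+1)\lambda$. A smooth parameterization cannot contain this mode, and cancelling it requires a correction of size $\sigma^{m+1-\re\mu/\lambda}$ at distance of order one. This tends to infinity as $\sigma\to0$, and Baire's theorem applies. It remains to show that generic equations have infinitely many exponents that can be excited in this way.

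\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:exact}}

\subsubsection{Necessity}
Let $W$ be $C^k$ at the cycle. Suppose that its coefficients of order less than $j$ are smooth and solve their equations, where $2\le j\le k$. Then $H=W-P_{j-1}=s^jW^j+o(|s|^j)$ with $W^j$ continuous, and
\[
\D H=\F(W)-\F(P_{j-1})+\E(P_{j-1})=O(|s|^j).
\]
By \eqref{invh} and \eqref{lip}, $\LL H=s^jR^j+O(|s|^{j+1})$. Integrate along $\Phi_t$, divide by $s^j$ and let $s\to0$. We obtain the integrated form of $L_{j\lambda}W^j=R^j$. So $W^j$ is smooth and solves this equation. By induction, $k\le k_*$.

\subsubsection{Existence}
Let $P=P_k$ satisfy \eqref{invj}. Choose $a\in(k,k+1)$ such that $[a,k+1)$ is admissible, and define
\[
H_0=0,\qquad H_{n+1}=G_a\big(\chi_\delta\E(P)+\chi_\delta\NN_P(H_n)\big).
\]
By \eqref{gain}, all $H_n$ belong to $E_a$. By Lemma \ref{lem:green}(i) and \eqref{lip}, the iteration has Lipschitz constant $O(\delta)$ on the unit ball of $\|\cdot\|_{a,1}$. Also $\|H_1\|_{a,1}=O(\delta^{k+1-a})$. Fix $\delta$ so small that both are at most $\frac12$, and so small that $\frac12$ also bounds the constant in \eqref{rec} below. Then $H_n$ converges in $\|\cdot\|_{a,1}$ to some $H$, with the a posteriori bound $\|H\|_{a,1}\le C\|\chi_\delta\E(P)\|_a$.

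As in \cite{Lan73,YGL21}, regularity of the limit follows from bounds on the iterates. Here $\delta$ stays fixed. Put $|H|_m=\max_{i+l\le m}\|\D^iS^lH\|_a$. We claim that $|H_n|_m+|\D H_n|_m$ is bounded in $n$ for each $m$.

This is known for $m=0$. Assume it for $m-1$. It bounds $\|\D^iS^lH_n\|_a$ whenever $i+l\le m$ and $l<m$. For any function $f$ we have
\[
S(V\circ\Phi_{-f})=(SV)\circ\Phi_{-f}-(Sf)(\D V)\circ\Phi_{-f}.
\]
It follows that
\[
S^m\F(W)=\F'(W)S^mW+Q_m(W),
\]
where $Q_m(W)$ is a smooth function of the derivatives $\D^iS^lW$ with $i+l\le m$ and $l<m$, evaluated at $(\theta,s)$ and at $\Phi_{-r(W)}(\theta,s)$. Subtract this identity for $P$ from the one for $P+H_n$, and use \eqref{small}. For $|s|\le\delta$ we get
\[
|S^m\NN_P(H_n)|\le C|s|\langle S^mH_n\rangle+C_m|s|^a ,
\]
where $C$ is independent of $m$, and both constants are independent of $n$. The terms in which $S$ falls on $\chi_\delta$ are bounded by the induction hypothesis. Since $G_a$ commutes with $S$,
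\begin{equation}\label{rec}
\|S^mH_{n+1}\|_{a,1}\le C'\delta\,\|S^mH_n\|_{a,1}+C_m',
\end{equation}
with $C'$ independent of $m$ and $\delta$. As $C'\delta\le\frac12$, the sequence $|H_n|_m$ is bounded. By the chain rule so is $|\chi_\delta\NN_P(H_n)|_m$. The equation for $H_{n+1}$ then bounds $|\D H_{n+1}|_m$, which proves the claim.

By the Arzel\`a--Ascoli theorem, $H\in E_a$. It satisfies $\LL H=\chi_\delta(\E(P)+\NN_P(H))$, so $W=P+H$ is a parameterization. By \eqref{gain}, the right side lies in $E_{a'}$ for all $a'\le k+1$. Lemma \ref{lem:green}(iii) gives $H\in E_{a'}$ for all $a'\in[a,k+1)$. This proves (a).

\subsubsection{Finitely many multipliers}
Take $k$ so large that $[k,\infty)$ is admissible, and let $W$ be as above. Its Taylor polynomial extends to a solution $P_N$ of \eqref{invj} for every $N>k$. Let $V=W-P_N$, and let $\delta'$ be so small that \eqref{inv} holds for $|s|\le\delta'$. Then $\chi_{\delta'}V\in E_a$.

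The function $\LL(\chi_{\delta'}V)$ differs from $\chi_{\delta'}(\E(P_N)+\NN_{P_N}(V))$ by a smooth function with compact support in $\{s\ne0\}$. So \eqref{gain} and Lemma \ref{lem:green}(iii) improve the weight from $a$ to $\min(a+1,N+1)$. Repeating this, we get $\chi_{\delta'}V\in E_{N+1}$. Thus $W$ is $C^N$ for every $N$. \qed

\subsection{Proof of Theorem \ref{thm:threshold}}
The product $|\lambda|\rho$ is invariant under rescaling of time, so we normalize all frequencies to one.

\subsubsection{The lower bound}
In this paragraph $\eta_*(t)=\min_{t'\ge t}\eta(t')$ is formed with the perturbed cycle, and $\rho_\ep$ is defined from it as in \eqref{rho}. Rotation numbers of nondecreasing circle maps are continuous in the uniform topology \cite{ALM00}, so $\rho_\ep\to\rho$.

We have $B=O(\ep)$ and $A\to DX_0(p_0)$. Hence, uniformly for small $\ep$, the fundamental matrix of $u'=Au$ satisfies
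\[
|U(t,t')|\le Ce^{\frac32|\lambda_0|(t'-t)}\qquad\text{for }t\le t'.
\]
Suppose that $j\ge2$ is resonant, and let $u=e^{j\lambda t}v$ be a nonzero solution of \eqref{lin} with $v$ periodic. Put $\gamma=\frac53|\lambda_0|$, which is less than $j|\lambda|$ for small $\ep$. Variation of constants gives
\[
u(t)=-\int_t^\infty U(t,t')B(t')u(\eta(t'))\,dt' .
\]
The function $M(t)=\sup_{t'\ge t}e^{\gamma t'}|u(t')|$ is positive and nonincreasing, and $M(t-1)=e^{j|\lambda|-\gamma}M(t)$. The integral formula gives $e^{\gamma t}|u(t)|\le C\ep M(\eta_*(t))$. The right side is nonincreasing in $t$, so $M\le C\ep\,M\circ\eta_*$. Iterate this and use $\eta_*^n(0)\ge-n\rho_\ep-1$:
\[
M(0)\le(C\ep)^ne^{j|\lambda|(n\rho_\ep+2)}M(0).
\]
Letting $n\to\infty$, we find $j|\lambda|\rho_\ep\ge\log(1/\ep)-\log C$. This proves \eqref{liminf}.

\subsubsection{Sharpness}
Write $p=p_0$. Let $K(\theta,s)$ be the analytic coordinates near the cycle in which $X_0=\partial_\theta+\lambda_0s\partial_s$ \cite{HL13}. Let $J$ be the rotation with $Jx\cdot y=\det(x,y)$. We take
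\[
X(x,y)=(1+\xi(x)\cdot y)X_0(x),\qquad
\xi(K(\theta,s))=\Big(-\det(p,p')\,Jp\Big)(\eta(\theta))+\sum_{j\ge2}g_j(\theta)s^j\,p(\eta(\theta)).
\]
Here $\xi$ is cut off away from the cycle, and the trigonometric polynomials $g_j$ will be chosen below.

Since $\xi(p)\cdot p\circ\eta=0$, the cycle is $p$ for all $\ep$. Moreover $w=-\ep bp'$, where $b=\det(p,p')^2\circ\eta\ge0$. The analytic function $\det(p,p')$ has isolated zeros, because the cycle does not lie on a line. By \eqref{tangent},
\[
L_\mu(cp')=\big((I-\ep T_\mu)(c'+\mu c)\big)p',\qquad T_\mu f(t)=b(t)\int_{\eta(t)}^te^{\mu(t'-t)}f(t')\,dt' .
\]
Modulo multiples of $p'$, the operator $L_\mu$ acts on the coefficient of $\partial_sK$ as $\partial_\theta+\mu-\lambda_0$. This has three consequences:
\begin{itemize}
\item for small $\ep$ we have $\lambda=\lambda_0$, and we can scale $W^1$ so that its coefficient of $\partial_sK$ is $1$;
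\item an order $j\geq2$ is resonant if and only if $1/\ep$ is an eigenvalue of $T_{j\lambda_0}$;
\item for $j\ge2$, we have $fp'\in\Ran L_{j\lambda_0}$ if and only if $f\in\Ran(I-\ep T_{j\lambda_0})$.
\end{itemize}

The operator $T_{j\lambda_0}$ on $C(\T)$ is compact and positive. Its spectral radius $\varrho_j$ is nondecreasing in $j$. We claim that
\begin{equation}\label{spr}
\liminf_{j\to\infty}j^{-1}\log\varrho_j\ge|\lambda_0|\rho .
\end{equation}

Call $t\to t'$ a \emph{step} if $b(t)>0$ and $\eta(t)<t'<t$. Fix $t_0$ with $b(t_0)>0$. By induction, the points reachable from $t_0$ in at most $n$ steps form an interval $(a_n,t_0)$, with $a_{n+1}=\min_{[a_n,t_0]}\eta$. Indeed, the condition $b(t)>0$ only removes from the interval $\eta((a_n,t_0])$ a discrete set that does not contain $\eta(t_0)$. Since $\tau>0$, we have $a_n\to-\infty$. So $a_{n+1}=\eta_*(a_n)$ for large $n$, and $a_n/n\to-\rho$.

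Hence there are integers $q,\nu\geq1$, with $\nu/q\ge\rho-o(1)$, such that $t_0-\nu$ is reachable in $q$ steps. On $u=e^{\mu t}f$, the operator $T_\mu$ acts as $\widetilde Tu(t)=b(t)\int_{\eta(t)}^tu$, which does not depend on $\mu$. Being a step is an open condition. So there are an interval $I$ around $t_0$ and $\kappa>0$ such that, for $\mu<0$ and $f\ge0$,
\[
\int_I\widetilde T^qu\ge\kappa\int_{I-\nu}u=\kappa e^{|\mu|\nu}\int_Iu .
\]
Iterating gives $\varrho_j^q\ge\kappa e^{j|\lambda_0|\nu}$, and \eqref{spr} follows.

Since $\rho>0$, there are infinitely many $j$ with $\varrho_j>\varrho_{j-1}>0$. For these put $\ep_j=1/\varrho_j$. By the Krein--Rutman theorem, $\varrho_j$ is an eigenvalue. So $j$ is the first resonant order at $\ep=\ep_j$.

Let $\psi\ne0$ be a measure annihilating $\Ran(I-\ep_jT_{j\lambda_0})$. Then $b\psi\ne0$, since otherwise $\psi=\ep_jT_{j\lambda_0}^*\psi=0$. As $b\le C|p\circ\eta|^2$, there is a real trigonometric polynomial $g$ with $\psi(g|p\circ\eta|^2)\neq0$. The coefficient $g_j$ contributes $\ep_jg_j|p\circ\eta|^2p'$ to $R^j$, and the later coefficients contribute nothing. So either $g_j=0$ gives an obstruction at $\ep_j$, or every nonzero multiple of $g$ does.

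Choose the $g_j$ inductively in this way, so small that $\sum g_js^j$ is entire, and put $g_j=0$ for the remaining $j$. Then $k_*(\ep_j)=j-1$ for all large $j$ in our sequence. By \eqref{spr}, equality holds in \eqref{liminf}. \qed

\subsection{Obstructions to smoothness}\label{ssc:obstr}
We write $\eq$ for an equation $(F,r)$ together with its data $(\omega,p,\lambda,W^1)$. The notation $\eq_i\to\eq$ means that all of these converge in $C^\infty$. Time is normalized separately in each equation.

Let $\Sm_\delta$ be the set of those $\eq$ that have a parameterization $W$ which is smooth at the cycle, solves \eqref{inv} for $|s|\le\delta$, and satisfies
\begin{equation}\label{sdelta}
|W-P_1|+|\D(W-P_1)|\le s^2/\delta\qquad\text{for }|s|\le\delta .
\end{equation}
An equation with a parameterization that is smooth at the cycle lies in $\Sm_{1/n}$ for some integer $n$. So statement (ii) of Theorem \ref{thm:generic} holds generically in any family in which each $\Sm_\delta$ is nowhere dense. Note that \eqref{sdelta} makes the constants in \eqref{lip} uniform.

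\begin{lemma}\label{lem:apriori}
Let $\eq_i\to\eq$, and let $a>0$ be admissible for $\eq$. Let $V_i$ be $C^1$ functions with $|V_i|+|\D V_i|=O(|s|^a)$ as $s\to0$, not necessarily uniformly in $i$. Suppose that
\[
|V_i|+|\D V_i|\le M_i\quad(|s|\le\delta),\qquad |\LL_iV_i|\le C_1|s|\langle V_i\rangle+M_i|s|^a\quad(|s|\le\delta_0).
\]
Then $|V_i|+|\D V_i|\le CM_i|s|^a$ for $|s|\le\delta$ and large $i$, with $C$ independent of $i$.
\end{lemma}

\begin{proof}
Let $m_i=\sup_{0<|s|\le\delta}|s|^{-a}(|V_i|+|\D V_i|)$, which is finite. For small $\delta_1$, the commutator $\LL_i(\chi_{\delta_1}V_i)-\chi_{\delta_1}\LL_iV_i$ is $O(M_i)$ and is supported where $|s|$ is comparable to $\delta_1$. Apply Lemma \ref{lem:green}(i) to $\chi_{\delta_1}V_i$, and use the first hypothesis for $|s|\ge\delta_1/2$. We get
\[
m_i\le C\delta_1m_i+C(\delta_1)M_i,
\]
with $C$ independent of $\delta_1$ and $i$. Choose $\delta_1$ so that $C\delta_1\le\frac12$.
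\end{proof}

\begin{lemma}[Resonances]\label{lem:res}
If $\eq$ is obstructed and $\eq_i\to\eq$, then $\eq_i\notin\Sm_\delta$ for large $i$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, $\eq_i$ has a parameterization $W_i$ as in \eqref{sdelta}. Let $n$ be the first resonant order of $\eq$. The Taylor polynomials $P_i$ of $W_i$ of degree $n-1$ converge in $C^\infty$, and $R_i^n\to R^n$. Put
\[
V_i=W_i-P_i-s^nW_i^n,\qquad M_i=1+\|W_i^n\|_{C^1}.
\]
By \eqref{invh} and \eqref{lip}, $|\LL_iV_i|\le C|s|\langle V_i\rangle+CM_i|s|^{n+1}$. Lemma \ref{lem:apriori}, with an admissible $a\in(n,n+1)$, gives $|V_i|+|\D V_i|\le CM_i|s|^a$.

Since $W_i-P_i$ and $\D(W_i-P_i)$ are uniformly bounded, it follows that $M_i|s|^n\le C+CM_i|s|^a$. Taking a small fixed $s$, we see that $M_i$ is bounded. The operators $L_{n\lambda_i}$ of $\eq_i$ converge in norm to $L_{n\lambda}$, so $L_{n\lambda}W_i^n\to R^n$. The range of $L_{n\lambda}$ is closed, so it contains $R^n$. This is a contradiction.
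\end{proof}

Now let $d=2$, and suppose that $(\theta,s)\mapsto p(\theta)+sW^1(\theta)$ is a diffeomorphism near $s=0$. Fix a smooth $\beta\ge0$, not identically zero, supported in $1<s<\min(2,e^{|\lambda|/3})$. For an integer $m\geq0$, a real $c\in C^\infty(\T)$ and small $\sigma>0$, define a smooth function $b_\sigma$ on $\R^2$ by
\[
b_\sigma\big(p(\theta)+sW^1(\theta)\big)=\sigma^{m+1}c(\theta)\beta(s/\sigma),
\]
extended by zero. It vanishes near the cycle, and $\|b_\sigma\|_{C^m}=O(\sigma)$.

\begin{lemma}[Bumps]\label{lem:bump}
Suppose that $\eq$ has no resonant order, that $r>0$ on the cycle, and that there is an exponent $\mu$ with
\[
|\im\mu|\le\pi,\qquad \re\mu/\lambda>m+1,\qquad cw\notin\Ran L_\mu .
\]
Let $\sigma_i\to0$, and let $\eq_i=(F_i,r_i)\to\eq$ with $\|p_i-p\|_{C^0}=o(\sigma_i)$. Then for large $i$ the equation $(F_i,r_i+b_{\sigma_i})$, taken with the data of $\eq_i$, is not in $\Sm_\delta$.
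\end{lemma}

\begin{proof}
The normalization of time multiplies $b_{\sigma_i}$ by $\omega_i\to\omega>0$. This does not affect the argument, and we omit the factor. Put $z=\mu/\lambda$ and $\alpha=\re z$. Choose admissible $a_\pm$ and an integer $N$ with
\[
m+1<a_-<\alpha<a_+<N,\qquad \alpha<a_-+1 .
\]

Suppose that, along a subsequence, the modified equations have parameterizations $W_i$ as in \eqref{sdelta}. Since $b_{\sigma_i}$ vanishes near $p_i$, the Taylor polynomial $P_i$ of $W_i$ of degree $N$ solves \eqref{invj} for $\eq_i$. By nonresonance, $P_i$ converges in $C^\infty$. The remainder $H_i=W_i-P_i$ satisfies
\begin{equation}\label{forced}
\LL_iH_i=\E_i(P_i)+\NN_{P_i}(H_i)+f_i\qquad(|s|\le\delta_0),
\end{equation}
where $\LL_i$, $\E_i$ and $\NN_{P_i}$ refer to $\eq_i$, and
\[
f_i=F_i\big(W_i,W_i\circ\Phi_{-r_i(W_i)-b_{\sigma_i}(W_i)}\big)-F_i\big(W_i,W_i\circ\Phi_{-r_i(W_i)}\big).
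\]
By \eqref{sdelta}, $W_i=p+sW^1+o(\sigma_i)+o(1)|s|+O(s^2)$ as $i\to\infty$. Hence, if $\delta_0$ is small, $f_i$ is supported in $\sigma_i/2\le s\le3\sigma_i$, and
\begin{equation}\label{force}
\sigma_i^{-m-1}f_i(\theta,\sigma_is)\to-c(\theta)\beta(s)w(\theta)\qquad\text{uniformly}.
\end{equation}
In particular $|f_i|\le C\sigma_i^{m+1-a_\pm}|s|^{a_\pm}$. Lemma \ref{lem:apriori} applies with both weights and gives
\begin{equation}\label{two}
|H_i|+|\D H_i|\le C\sigma_i^{m+1}\min\big\{|s/\sigma_i|^{a_-},\,|s/\sigma_i|^{a_+}\big\}.
\end{equation}

We now use the Mellin transform $\widehat U(\theta)=\int_0^\infty U(\theta,s)s^{-z-1}ds$. It satisfies
\[
\widehat{\D U}=\widehat U'+\lambda z\widehat U,\qquad \widehat{\LL U}=L_{\lambda z}\widehat U .
\]
Take $U_i=\chi_{\delta_1}H_i$ with a small fixed $\delta_1$. By \eqref{two}, the functions $v_i=\sigma_i^{z-m-1}\widehat U_i$ are bounded in $C^1(\T)$.

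Multiply \eqref{forced} by $\chi_{\delta_1}$ and transform. The term $\E_i(P_i)$ and the commutator with $\chi_{\delta_1}$ contribute $O(1)$. By \eqref{lip} and \eqref{two},
\[
|\NN_{P_i}(H_i)|\le C\sigma_i^{m+1-a_-}|s|^{a_-+1},
\]
so this term contributes $O(\sigma_i^{m+1-a_-})$. All three contributions tend to zero after multiplication by $\sigma_i^{z-m-1}$. The operators $L_{\lambda_iz}$ of $\eq_i$ converge in norm to $L_\mu$. Therefore \eqref{force} gives
\[
L_\mu v_i\to-\widehat\beta\,cw,\qquad \widehat\beta=\int_0^\infty\beta(s)s^{-z-1}ds .
\]
On the support of $\beta$ we have $|\im z|\log s\le\pi/3$, so $\re\widehat\beta>0$. The range of $L_\mu$ is closed, so it contains $cw$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:generic}}
We need the following generic properties of the linearization.

\begin{proposition}\label{prop:generic}
For $j\ge2$, $n\ge1$ and $\theta\in\T$, each of the following conditions defines an open dense subset of $\U$.
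\begin{enumerate}
\item[(A$_j$)] The order $j$ is not resonant.
\item[(B$_n$)] There are at least $n$ distinct multipliers.
\item[(C$_\theta$)] $\det(p'(\theta),w(\theta))\ne0$.
\end{enumerate}
\end{proposition}

\subsubsection{The theorem follows from the proposition}
Let $\mathcal G$ be the residual set on which (A$_j$), (B$_n$) and (C$_\theta$) hold for all $j$, all $n$ and all rational $\theta$. On $\mathcal G$, part (i) follows from Theorem \ref{thm:exact}.

Let $\eq\in\mathcal G$, and let $\mu$ be an exponent with $\re\mu<0$. We claim that $cw\notin\Ran L_\mu$ for some real $c\in C^\infty(\T)$. There is a nonzero vector measure $\psi$ that annihilates $\Ran L_\mu$. It satisfies $|\psi(v')|\le C\sup|v|$, so it is given by a function of bounded variation.

If the claim fails, then $\psi\cdot w=0$ almost everywhere. The operator $c\mapsto c'+\mu c$ is onto, so \eqref{tangent} gives $\psi\cdot p'=0$ almost everywhere. By the conditions (C$_\theta$), $\psi$ vanishes almost everywhere on a dense open set. Then all its one-sided limits vanish, so $\psi=0$. This proves the claim.

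Suppose now that $\Sm_\delta$ is dense in a nonempty open set $\mathcal V\subset\U$, and take $\eq=(F,r)\in\mathcal V\cap\mathcal G$. There is $m$ such that $(F,r+b)\in\mathcal V$ whenever $b$ is small in $C^m$. By the conditions (B$_n$), there is an exponent with $\re\mu/\lambda>m+1$, and we may assume $|\im\mu|\le\pi$. Choose $c$ as in the claim, and let $\sigma_i\to0$.

For large $i$ we have $(F,r+b_{\sigma_i})\in\mathcal V$. Choose $(F_i,r_i+b_{\sigma_i})\in\Sm_\delta$ so close to it that $(F_i,r_i)\to(F,r)$ and that the cycle of $(F_i,r_i)$ is within $\sigma_i^2$ of $p$. By the uniqueness in Lemma \ref{lem:persist}, $(F_i,r_i)$ and $(F_i,r_i+b_{\sigma_i})$ have the same data. This contradicts Lemma \ref{lem:bump}. So every $\Sm_\delta$ is nowhere dense, and (ii) holds on a residual set. \qed

\medskip
It remains to prove Proposition \ref{prop:generic}. Openness follows from Lemma \ref{lem:persist} and Section \ref{ssc:floquet}. We turn to density.

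\subsubsection{Freezing the delay}
The cycle need not depend analytically on $F$ when $r$ is fixed. We restore analyticity by fixing the delay as a function of the phase, and letting $r$ vary.

Start from $(F_0,r_0)\in\U$ with $F_0$ a polynomial, and let $(\omega^0,p^0)$ be its cycle. Let $\nn(\theta)$ be the unit normal to the cycle of $X_0$. Put
\[
\tau=\omega^0r_0(p^0),\qquad \tau_1=\omega^0Dr_0(p^0)\nn,\qquad \eta=\mathrm{id}-\tau .
\]
Let $\mathcal B$ be the convex set of all smooth $F$ with $\|F-X_0\|_{C^1(\K\times\K)}<c_0$. For $F\in\mathcal B$, solve $\omega p'=F(p,p\circ\eta)$ with this fixed $\eta$. Define the covector field $\ell$ by $\ell p'=\tau'$ and $\ell\nn=\tau_1$, and put
\[
B_F=\omega^{-1}D_2F,\qquad A_F=\omega^{-1}D_1F-(B_F\,p'\circ\eta)\,\ell .
\]
If $c_0$ is small, depending only on $X_0$, $\K$ and $R$, the proof of Lemma \ref{lem:persist} gives $(\omega,p)$ and an exponent $\lambda$ for every $F\in\mathcal B$. The coefficients $A_F$ and $B_F$ depend continuously on $F\in C^1$.

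For $F$ close to $F_0$, define $r_F$ near the cycle by
\[
\omega\,r_F(p+s\nn)=\omega^0r_0(p^0+s\nn),
\]
and glue it to $r_0$ with a fixed cut-off. Then $r_F\to r_0$ in $C^\infty$ as $F\to F_0$. The equation $(F,r_F)$ has the cycle $(\omega,p)$, and its normalized linearization has the coefficients $(A_F,B_F,\tau)$. The same construction, with $\tilde\tau-\tau$ added on the right side, realizes any $\tilde\tau$ that is $C^\infty$-close to $\tau$ by a small change of $r_0$.

Let $F_1\in\mathcal B$ be a polynomial, and put $F_z=(1-z)F_0+zF_1$. By the analytic implicit function theorem, $\omega$, $p$, $\lambda$, $A_{F_z}$ and $B_{F_z}$ are holomorphic in $z$ in a connected neighborhood of $[0,1]$. So if one of our three conditions holds for the frozen problem at $z=1$, it holds for arbitrarily small $z>0$. For (A$_j$) this is the analytic Fredholm theorem, for (B$_n$) it is Lemma \ref{lem:aupetit}, and for (C$_\theta$) it is the identity theorem. It therefore suffices to find a suitable $F_1$ in each case.

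For (A$_j$), take $F_1$ independent of $y$. The exponents are then $0$ and $\lambda$ modulo $2\pi\ii$. For (C$_\theta$), add to this $F_1$ a small term $\kappa Cy$, with a constant matrix $C$ chosen so that $\det(p'(\theta),Cp'(\eta(\theta)))\neq0$. Condition (B$_n$) needs two more steps.

\subsubsection{An expanding periodic orbit of the delay map}
We show that, after an arbitrarily small change of $\tau$, there are $t_0$ and integers $q,\nu\ge1$ such that the points $t_i=\eta^i(t_0)$, $0\le i<q$, are distinct modulo $1$, and
\begin{equation}\label{orbit}
\eta^q(t_0)=t_0-\nu,\qquad |(\eta^q)'(t_0)|>1 .
\end{equation}

The envelope $\eta_*(t)=\min_{t'\ge t}\eta(t')$ is continuous and nondecreasing. It is locally constant on the open set $\{\eta_*<\eta\}$. It has a recurrent point $t$ modulo $1$, so $\eta_*^q(t)=t-\nu+\zeta$ for some integers $q\ge1$ and $\nu$, with $|\zeta|$ as small as we wish. By monotonicity, $(\eta_*+\kappa)^q(t)-\eta_*^q(t)$ is at least $\kappa$ for $\kappa\ge0$, and at most $\kappa$ for $\kappa\le0$. So, after adding to $\eta$ a constant of size at most $|\zeta|$, the periodic function $\eta_*^q+\nu-\mathrm{id}$ has a zero.

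If the orbit of a zero meets $\{\eta_*<\eta\}$, this function has slope $-1$ near that zero. A continuous periodic function cannot behave in this way at all of its zeros. So the orbit of some zero avoids that set, and it is an orbit of $\eta$.

The smooth periodic function $\eta^q+\nu-\mathrm{id}$ then has a zero, and hence a zero at which its derivative is nonnegative. Pass to the minimal period of this point. The derivative of the return map has modulus at least $1$, and a small change of $\tau'$ at $t_0$ makes the modulus larger than $1$. Finally, $\nu\ge1$ because $\tau>0$.

\subsubsection{Creating multipliers}
Assume \eqref{orbit}. We claim that the number of multipliers of the frozen problem is unbounded on $\mathcal B$. This number is lower semicontinuous in $F\in C^1$. So the claim provides a polynomial $F_1$ satisfying (B$_n$), and finishes the proof of the proposition.

Suppose instead that the number has a finite maximum $n$, attained at $F$. In the frame $(p',\nn)$ the linearized equation has the form $u'=\widetilde Au+\widetilde Bu\circ\eta$. The fact that $p'$ is a solution says that $(\widetilde A+\widetilde B)e_1=0$.

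By \eqref{orbit}, there are arbitrarily small open intervals $J_i\ni t_i$, $0\le i<q$, disjoint modulo $1$, such that $\eta$ is a diffeomorphism on $J_i$ and $\eta(J_i)\supset\overline{J_{i+1}}$. Here $J_q=J_0-\nu$. Choose $\alpha_i\in C_c^\infty(J_i)$ equal to $1$ on $J_i\cap\eta^{-1}(\overline{J_{i+1}})$, and put $\alpha_q=\alpha_0(\cdot+\nu)$. For $\kappa>0$, let $\phi$ be the smooth periodic function equal to $-\kappa|\eta'|\,\alpha_{i+1}'\circ\eta$ on $J_i$, and to zero outside the translates of the $J_i$. Let $0\le\vartheta\le1$ be a smooth periodic cut-off equal to $1$ on the $J_i$. Replace $(\widetilde A,\widetilde B)$ by
\begin{equation}\label{modified}
\big((1-\vartheta)\widetilde A,\ (1-\vartheta)\widetilde B+\phi\,e_2e_2^{T}\big).
\end{equation}
Then $p'$ is still a solution. On $J_i$, the second component of the new operator is $u_2'-\phi\,u_2\circ\eta$.

Let $\mu$ be the real number with $e^{\mu\nu}=\kappa^q$. For $u=e^{\mu t}v$ with $v$ periodic, put $\Lambda_i=\int\alpha_i'u_2\,dt$, so that $\Lambda_q=e^{-\mu\nu}\Lambda_0$. An integration by parts and a change of variables give
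\[
\sum_{i=0}^{q-1}\kappa^i\int\alpha_i\,(u_2'-\phi\,u_2\circ\eta)\,dt=\sum_{i=0}^{q-1}\kappa^i(\kappa\Lambda_{i+1}-\Lambda_i)=\kappa^q\Lambda_q-\Lambda_0=0 .
\]
Thus a nonzero functional annihilates the range of the new $L_\mu$, and $\kappa^{q/\nu}$ is a multiplier of \eqref{modified}.

Take first the $J_i$ and the support of $\vartheta$ small, and then $\kappa$ small. The change of coefficients is then small in $L^1$. So the $n$ old multipliers persist, and they are different from the new one. Let $(\dot A,\dot B)$ be this change, written in the original frame. By Lemma \ref{lem:aupetit}, there are arbitrarily small real $z$ such that $(A_F+z\dot A,B_F+z\dot B)$ has at least $n+1$ multipliers.

It remains to realize these coefficients. We have $\dot Ap'+\dot B\,p'\circ\eta=0$, since $p'$ solves both equations. Define $Z$ for $x$ near the cycle by
\[
Z(p+s\nn,y)=\omega\Big(\dot B\,(y-p\circ\eta)+s\big(\dot A\nn+\tau_1\dot B\,p'\circ\eta\big)\Big),
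\]
and cut it off. On the curve $(p,p\circ\eta)$ we have
\[
Z=0,\qquad D_2Z=\omega\dot B,\qquad D_1Z=\omega\big(\dot A+(\dot B\,p'\circ\eta)\ell\big),
\]
as one checks by applying the last identity to $p'$ and to $\nn$. For small $z$, the map $F+zZ$ lies in $\mathcal B$, has the same cycle as $F$, and has the coefficients $(A_F+z\dot A,B_F+z\dot B)$. This contradicts the maximality of $n$. \qed

\subsection{Proof of Theorem \ref{thm:examples}}
Here we use the original time, in which exponents are defined modulo $\ii\Omega$. With $z=\varrho e^{\ii\varphi}$ the equation is
\[
\dot\varrho=\varrho(1-\varrho^2),\qquad
\dot\varphi=\Omega+\ep\varrho\,\varrho(t-r)\sin\big(\varphi(t-r)-\varphi+\Omega\big)+(1-\varrho^2)^2g .
\]
For $r\in\mathcal R$, its linearization at the cycle is
\[
\dot u_\varrho=-2u_\varrho,\qquad \dot u_\varphi=\ep\big(u_\varphi(t-1)-u_\varphi\big).
\]
So $\lambda=-2$, and $p=W^1=e^{2\pi\ii\theta}$ for all values of the parameters. The vector $w$ is a nonzero constant multiple of $p'$. The exponents of the angular equation are, modulo $\ii\Omega$, the roots of
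\begin{equation}\label{char}
\mu=\ep(e^{-\mu}-1).
\end{equation}
This equation has infinitely many roots, and their real parts tend to $-\infty$. If $\mu+\ii\Omega l$ is a root with $l\in\Z$, then the $l$-th Fourier coefficient of the angular component vanishes on $\Ran L_\mu$.

The order $j$ is resonant if and only if $\mu=-2j+\ii\Omega l$ solves \eqref{char} for some $l\in\Z$. The signs exclude $l=0$. For $l\ne0$ a resonance requires $\mu/(e^{-\mu}-1)$ to be real, that is,
\begin{equation}\label{real}
\mu e^{-\bar\mu}-\bar\mu e^{-\mu}-(\mu-\bar\mu)=0 .
\end{equation}
For fixed $j$ and $l$ this is a nontrivial analytic equation for $\Omega$. So for $\Omega$ outside a countable set there is no resonance for any $\ep>0$, and (i) follows from Theorem \ref{thm:exact}. The value $\Omega=1$ is outside this set. Indeed, $0$, $-\mu$ and $-\bar\mu$ are then distinct algebraic numbers, and \eqref{real} contradicts the Lindemann--Weierstrass theorem.

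\subsubsection{Proof of (a)}
It suffices to show, for all $n$ and $\delta$, that the set of $r\in\mathcal R$ whose equation lies in $\Sm_\delta$ for some $\ep\in[1/n,n]$ is nowhere dense. Suppose that it is dense in a neighborhood of $r$. Choose $m$ so that this neighborhood contains $r+b_\sigma$ for small $\sigma$, where $c$ is a smooth real function with no vanishing Fourier coefficient. The function $b_\sigma$ does not depend on $\ep$.

We find $\sigma_i\to0$, $r_i\to r$ and $\ep_i\to\ep\in[1/n,n]$ such that the equation with parameter $\ep_i$ and delay $r_i+b_{\sigma_i}$ lies in $\Sm_\delta$. All these equations have the same cycle. For the limit equation, $cw\notin\Ran L_\mu$ for every angular exponent $\mu$, and such exponents have arbitrarily negative real part. This contradicts Lemma \ref{lem:bump}.

\subsubsection{Proof of (b)}
We show that obstructed equations are dense in the space of all $(\Omega,g,\ep)$. Fix $(\Omega,g,\ep)$, and let $\mu=-2j+\ii y$ with $|y-\ep e^{2j}|\le2\pi$. As $j\to\infty$,
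\[
\frac{\mu}{e^{-\mu}-1}=\ii\ep e^{\ii y}(1+o(1))
\]
uniformly in $y$. So for some $y$ in this interval the left side is a positive number $\ep'$ close to $\ep$. Since $y$ is large, $\Omega'=y/l$ is close to $\Omega$ for a suitable integer $l$. At $(\Omega',\ep')$ the order $j$ is resonant.

Let $n$ be the first resonant order there, with root $-2n+\ii\Omega'l'$. Add $\kappa(1-|z|^2)^{n-2}\re z^{|l'|}$ to $g$. This does not change the equations of order less than $n$. It changes the angular component of $R^n$ by a nonzero constant times $\kappa\cos(2\pi l'\theta)$. So the equation is obstructed for all $\kappa$ with at most one exception.

By Lemma \ref{lem:res}, every obstructed equation has a neighborhood disjoint from $\Sm_\delta$. Hence $\Sm_\delta$ is nowhere dense in the space of $(\Omega,g,\ep)$. By the Kuratowski--Ulam theorem, for a residual set of $(\Omega,g)$, statement (ii) holds for a residual set of $\ep$. Removing the countable set of $\Omega$ found above completes the proof. \qed

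\end{document}
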